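\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tiling}{\mathcal{T}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Bootstrap percolation on multigrid tilings\\ and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

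\begin{abstract}
In bootstrap percolation, an infection spreads by a monotone local rule from a random set of density $p$. On $\ZZ^d$, the universality theorem characterises the rules that infect everything for all $p>0$ in terms of their stable directions. Its proof uses both the periodicity and the commutativity of the lattice.

We prove the same characterisation on multigrid tilings of $\RR^d$, such as Penrose and icosahedral tilings, for all nearest-neighbour rules that require at least $d$ infected neighbours. We also find the critical probability of the $k$-neighbour rule on every Cayley graph of every infinite nilpotent group. For the Heisenberg group this proves a conjecture of Balogh, Peres and Pete. Lastly, we disprove the $0$--$1$ law conjectured by Esnay, Lutfalla and Theyssier for uniformly repetitive rhombus tilings.

The positive results rest on one invasion theorem, valid for graphs drawn with straight edges in a nilpotent Lie group, with no symmetry assumption. Its proof replaces the growth of polytopes by a maximum principle: a healthy set with a large hole has an almost supporting half-space, and along it lies a healthy set that uses fewer directions.
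\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to a model of disordered magnets \cite{CLR}. Each vertex of a graph is initially infected with probability $p$. Under the $k$-neighbour rule, a healthy vertex is infected for good once $k$ of its neighbours are. The first thing to decide is for which $p$ the whole graph is invaded.

On the lattice $\ZZ^d$ the answer is known in great generality. Van Enter \cite{vE} for $d=2$, and Schonmann \cite{Sch} for all $d$, showed that the critical probability of the $k$-neighbour rule is $0$ if $k\le d$ and $1$ otherwise. Bollob\'as, Smith and Uzzell \cite{BSU} considered arbitrary monotone translation-invariant rules, and proposed to classify them by their \emph{stable directions}, those in which an infected half-space fails to advance. It turns out that the critical probability vanishes exactly when some open hemisphere avoids the interior of the set of stable directions. This is due to \cite{BSU,BBPS} in the plane. In higher dimensions it is part of the universality theorem of Balister, Bollob\'as, Morris and Smith \cite{BBMSa,BBMSb}, see also \cite{HS}. Invasion is proved there by growing a polytope face by face, each face being a piece of a sublattice that carries an induced translation-invariant rule.

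There are two natural ways to leave the lattice while keeping polynomial growth. The first is to give up periodicity. Esnay, Lutfalla and Theyssier \cite{ELT} extended van Enter's theorem to all rhombus tilings of the plane with finitely many edge directions. They asked whether stable directions govern other rules on multigrid tilings \cite[Question 1]{ELT}. The second is to give up commutativity. Balogh, Peres and Pete \cite{BPP} studied bootstrap percolation on Cayley graphs in connection with amenability. They conjectured that on the standard $4$-regular and $6$-regular Cayley graphs of the Heisenberg group, the $2$-neighbour and $3$-neighbour rules, respectively, have critical probability $0$. Groups with two generators are also the subject of \cite[Question 3]{ELT}.

Growing a droplet is awkward in both settings. On a multigrid the faces are not lattices, edges can be arbitrarily short, and the rule changes from tile to tile. In the Heisenberg group, a smooth ball has points where both generators are tangent to its boundary, so that an induction on faces gains nothing there.

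Our main result, Theorem~\ref{thm:main}, is a criterion for almost sure invasion on any graph drawn with straight edges in a nilpotent Lie group. Neither the graph nor the rule needs any symmetry. We deduce the following.
\begin{itemize}
\item On a multigrid tiling of $\RR^d$, the hemisphere criterion is necessary and sufficient for every nearest-neighbour rule that requires at least $d$ infected neighbours, even if the rule depends on the surrounding patch (Theorem~\ref{thm:multigrid}). In the plane, for such rules depending only on the shape of the tile, we obtain the whole trichotomy asked for in \cite[Question 1]{ELT}. This class contains all the partially directed rules of \cite{ELT}. Schonmann's theorem holds on all multigrid tilings (Corollary~\ref{cor:schonmann}).
\item On any Cayley graph of an infinite nilpotent group, the $k$-neighbour rule has critical probability $0$ if $k$ is at most half the number of generators of infinite order, and $1$ otherwise (Theorem~\ref{thm:cayley}). This includes the conjecture of \cite{BPP}. The hemisphere criterion also holds for a class of rules on nilpotent groups that contains all rules on $\ZZ^d$ (Theorem~\ref{thm:rules}).
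\end{itemize}
In particular we get a short proof that non-subcritical rules on $\ZZ^d$ have critical probability $0$. We do not recover the optimal bounds of \cite{BBMSa} for each rule, nor the theorem of \cite{ELT} for tilings that do not come from a straight graph.

Several ideas are borrowed. The induction on induced rules comes from \cite{Sch}, and our notion of depth is a relative of the resistance of \cite{BBMSa}. The geometric step is a quantitative version of the argument behind Bony's maximum principle for degenerate elliptic operators \cite{Bony}. Ergodicity is replaced by almost independent trials at distant places, as in the polka dot technique of \cite{ELT}. The converse statements use Toom's stability argument \cite{Toom}, which was adapted to bootstrap percolation in \cite{HS}.

\paragraph*{Contents of the paper.}
Section~\ref{sec:processes} sets up percolation processes and gives a criterion for non-invasion. Section~\ref{sec:straight} presents straight graphs and our two families of examples. The invasion theorem is proved in Section~\ref{sec:main}, with the geometry in Subsection~\ref{sec:geometry} and the probability in Subsection~\ref{sec:proba}. Section~\ref{sec:applications} applies it to tilings and groups, and Section~\ref{sec:open} lists open questions. The appendices mark the limits of these results. Appendix~\ref{app:limits} shows that stable directions do not classify unrestricted rules in either setting. Appendix~\ref{app:zeroone} refutes the $0$--$1$ law of \cite[Conjecture 1]{ELT}.

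\section{Percolation processes and critical probabilities}
\label{sec:processes}

Let $V$ be a countable set of \emph{sites}. We identify a configuration with its set $A\subseteq V$ of infected sites; the other sites are \emph{healthy}. A \emph{percolation process} is a map $F$ on configurations that is freezing ($A\subseteq F(A)$), monotone for inclusion, and such that whether $x\in F(A)$ depends, for each $x$, on finitely many sites. The infection time of $x$ is
\[\tau_x=\inf\{n\mid x\in F^n(A)\},\]
and the \emph{invasion event} is $I=\{A\mid \tau_x<\infty\text{ for all }x\}$. We write $\mu_p$ for the Bernoulli measure of parameter $p$. Since no $0$--$1$ law is available, we follow \cite{ELT} and use two critical values,
\[p_c^0=\sup\{p\mid\mu_p(I)=0\}\le p_c^1=\inf\{p\mid\mu_p(I)=1\},\]
with $\sup\emptyset=0$. When they agree we write $p_c$. We will use Harris's inequality \cite{Har}: upward-closed events are positively correlated under $\mu_p$.

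A \emph{fortress} is a finite non-empty set of sites that stays healthy when all other sites are infected. If there are infinitely many disjoint fortresses of bounded size, then $p_c=1$.

To show that $p_c^0>0$ without fortresses, we use the following form of Toom's argument. Our presentation is close in spirit to \cite{BS,Gacs}. We give the proof because we need it on general graphs.

\begin{lemma}[Explanations]\label{lem:toom}
Consider a graph on $V$ and functions $\phi_1,\dots,\phi_m:V\to\RR$ with $\sum_i\phi_i=0$, each varying by at most $\Lambda$ along an edge. Let $X_0\subseteq X\subseteq V$ and $\tau:X\to\NN$. Suppose that every $x\in X\setminus X_0$ has, for each $i$, a neighbour $y_i(x)\in X$ with
\[\tau(y_i(x))<\tau(x)\quad\text{and}\quad\phi_i(y_i(x))\ge\phi_i(x)+1.\]
Then every site of $X$ lies in a finite connected set $W$ with $|W|\le\kappa|W\cap X_0|$, where $\kappa=2+m\Lambda$.
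\end{lemma}

\begin{proof}
Call the $y_i(x)$ the parents of $x$; sites of $X_0$ have none. A \emph{cluster} is a finite non-empty subset of $X$ that contains the parents of its elements and is connected by the edges joining sites to their parents. A site and all its ancestors form a cluster. So it suffices to prove the following claim and take all the $z_i$ equal.

\begin{claim}
If $Y$ is a cluster and $z_1,\dots,z_m\in Y$, some connected set $W\subseteq Y$ contains all the $z_i$ and satisfies
\[|W|-1+\sum_i\phi_i(z_i)\le\kappa\,(|W\cap X_0|-1).\]
\end{claim}

We use induction on $|Y|$. If $Y\subseteq X_0$, it is a single site and $W=Y$ works. Otherwise choose $x\in Y\setminus X_0$ with $\tau(x)$ maximal. It is the parent of no element of $Y$. Hence $Y\setminus\{x\}$ splits into disjoint clusters, each containing a parent of $x$. Put $z_i'=y_i(x)$ if $z_i=x$, and $z_i'=z_i$ otherwise. Let $Y_1,\dots,Y_q$ be those of the clusters that contain some $z_i'$.

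If $q=1$, apply the induction hypothesis to the $z_i'$, and add $x$ to the resulting set if $x$ is one of the $z_i$. The extra site is paid for, because in that case $\sum_i\phi_i(z_i)\le\sum_i\phi_i(z'_i)-1$.

If $q\ge2$, pick a parent $y^j$ of $x$ in each $Y_j$. Put $z_i^j=z_i'$ if $z_i'\in Y_j$, and $z_i^j=y^j$ otherwise. The induction hypothesis gives sets $W_j\subseteq Y_j$, and $y^j\in W_j$ since $q\ge2$. Thus $W=\{x\}\cup\bigcup_jW_j$ is connected. For each $i$, exactly $q-1$ of the $z_i^j$ were taken to be $y^j$. As $\sum_i\phi_i(x)=0$, we get
\[\sum_{i,j}\phi_i(z_i^j)\ge\sum_i\phi_i(z_i)-(q-1)m\Lambda.\]
Adding the inequalities for the $W_j$ now gives
\[|W|-1+\sum_i\phi_i(z_i)\le\kappa(|W\cap X_0|-q)+q+(q-1)m\Lambda.\]
The claim follows since $q\le2(q-1)$.
\end{proof}

In a graph of maximal degree $\Delta$, a given site lies in at most $(e\Delta)^n$ connected sets of size $n$. Hence for every $\beta>0$, all sufficiently small $p$, and all $x$ and $n$,
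\begin{equation}\label{eq:peierls}
\mu_p\bigl(\exists W\ni x\text{ connected},\ |W|=n,\ |W\cap A|\ge\beta n\bigr)\le(2e\Delta p^\beta)^n\le4^{-n}.
\end{equation}

\begin{lemma}[Non-invasion]\label{lem:noninvasion}
Consider an infinite graph on $V$ of bounded degree, functions $\phi_i$ as in Lemma~\ref{lem:toom}, and a percolation process. Suppose that for every initial set $A$, every site $x$ with $\tau_x<\infty$ that is neither in $A$ nor adjacent to $A$ has, for each $i$, a neighbour $y$ with $\tau_y<\tau_x$ and $\phi_i(y)\ge\phi_i(x)+1$. Then $p_c^0>0$.
\end{lemma}

\begin{proof}
On the event $I$, apply Lemma~\ref{lem:toom} with $X=V$ and with $X_0$ the set of sites within distance $1$ of $A$. For each site of $W\cap X_0$, add to $W$ a site of $A$ within distance $1$ of it. This shows that every site lies in a finite connected set in which $A$ has density at least $\beta=1/(2\kappa(\Delta+1))$.

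Take $p$ as in \eqref{eq:peierls}, and $J$ sites at mutual distances larger than $2n$. The events that they lie in such a set of size at most $n$ are independent, and each has probability at most $1/3$. Therefore $\mu_p(I)\le3^{-J}+J4^{-n}$. Let $n$, and then $J$, tend to infinity.
\end{proof}

\section{Straight graphs}
\label{sec:straight}

Let $G$ be a finite-dimensional real nilpotent Lie algebra with a Euclidean norm. We regard it as a group through the Baker--Campbell--Hausdorff formula
\[xy=x+y+\tfrac12[x,y]+\cdots,\]
which is a polynomial. The identity is $0$, the inverse of $x$ is $-x$, and subalgebras are subgroups. The reader interested only in tilings may take $G=\RR^d$ and $xy=x+y$ throughout.

We write $\gen T$ for the subalgebra generated by $T\subseteq G$. A \emph{character} of a subalgebra $L$ is a linear form $u$ on $L$ that vanishes on $[L,L]$. It satisfies $u(xy)=u(x)+u(y)$.

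\begin{definition}[Straight graph]
A \emph{straight graph} in $G$ is a graph whose sites have positions in $G$, such that for some integer $M\ge2$ and some finite set $D=-D$ of unit vectors:
\begin{enumerate}
\item if $x$ and $y$ are neighbours, then $x^{-1}y=tv$ with $v\in D$ and $0<t\le M$;
\item every ball $B(g,1)$, $g\in G$, has at most $M$ sites, where
\[B(g,r)=\{x\in V\mid\|g^{-1}x\|\le r\}.\]
\end{enumerate}
We say that the \emph{step} from $x$ to $y$ has \emph{direction} $v$ and \emph{length} $t$.
\end{definition}

We use the same letter for a site and its position, although several sites may share a position. Lengths need not be bounded below. From now on $C$ and $c$ denote large and small positive constants that depend only on the graph and the process. Unless they carry an index, they may change from line to line.

\begin{lemma}[Polynomial bounds]\label{lem:poly}
There is $C_0\ge1$ such that the following hold for all $r\ge2$.
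\begin{enumerate}
\item If $g=g_1\cdots g_n$ with $\sum_i\|g_i\|\le r$, then $\|g\|\le r^{C_0}$. If $g'$ is obtained from this product by deleting factors of total norm $\eta$, then $\|g'^{-1}g\|\le r^{C_0}\eta$.
\item Every ball $B(g,r)$ has at most $r^{C_0}$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $g_1\cdots g_n$ is a linear combination of iterated brackets of the $g_i$, whose lengths and coefficients are bounded independently of $n$. So $\|g\|\le r^C$ and $\|g-g'\|\le r^C\eta$. The polynomial map $(y,z)\mapsto y^{-1}z$ vanishes on the diagonal, so $\|y^{-1}z\|\le r^C\|y-z\|$ whenever $\|y\|,\|z\|\le r$. This proves the first item. For the second, cover the Euclidean ball of radius $r$ by polynomially many Euclidean balls of radius $r^{-C}$.
\end{proof}

We now describe the two families of examples.

\begin{definition}[Multigrid tiling]
Let $n\ge d\ge2$, let $\xi_1,\dots,\xi_n$ be linear forms on $\RR^d$, any $d$ of which are independent, and let $\gamma_1,\dots,\gamma_n\in\RR$. The \emph{multigrid} consists of the $n$ families of hyperplanes $\{\xi_i=\gamma_i+j\}$, $j\in\ZZ$. We assume that no point lies on $d+1$ hyperplanes.

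A \emph{line} is an intersection of $d-1$ hyperplanes from different families, and a \emph{site} is a point lying on $d$ hyperplanes. Two sites are neighbours if they are consecutive on a line. The \emph{shape} of a site is the set of the $d$ families that meet there.
\end{definition}

This $2d$-regular graph is straight in $\RR^d$. By de Bruijn's duality \cite{dB81,dB86}, it is the adjacency graph of a tiling by parallelotopes, the \emph{multigrid tiling}, and the shape of a site determines its tile up to translation. We identify tiles with sites. Penrose, Ammann--Beenker and icosahedral tilings arise in this way.

Multigrid tilings are uniformly repetitive: the translated copies of any finite patch form a relatively dense set. Indeed, a patch survives small changes of the $\gamma_i$, and the vectors $z$ for which all the $\xi_i(z)$ are close to integers are relatively dense.

Next, let $\Gamma$ be a finitely generated nilpotent group. Its elements of finite order form a finite normal subgroup. By Malcev's theorem \cite[Chapter II]{Rag}, the quotient embeds as a discrete cocompact subgroup of some $G$ as above, and homomorphisms $\Gamma\to\RR$ correspond bijectively to characters of $G$. If $S=S^{-1}$ is a finite set of elements of infinite order, the graph on $\Gamma$ with edges $\{x,xs\}$, $s\in S$, is therefore straight in $G$.

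\section{Almost sure invasion on straight graphs}
\label{sec:main}

In this section we fix a straight graph and a percolation process $F$ on its sites. All that we need to know about $F$ is contained in the next notion.

\begin{definition}[Forcing set]
A set $P\subseteq D$ is \emph{forcing} if, for every site $x$, we have $x\in F(A)$ as soon as $A$ contains all the neighbours of $x$ in directions belonging to $P$.
\end{definition}

Near the boundary of an infected half-space, some directions point into the infection and others are tangent to the boundary. We record this situation as follows.

A \emph{state} is a pair $(T,N)$ of disjoint subsets of $D$, the \emph{tangent} and \emph{negative} directions, such that any relation $(t_1v_1)\cdots(t_nv_n)=0$ with $t_i>0$ and $v_i\in T\cup N$ involves only directions of $T$. The pair $(D,\emptyset)$ is a state. If $(T,N)$ is a state and $u$ is a character of $\gen T$, put
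\[T_u=\{v\in T\mid u(v)=0\},\qquad N_u=N\cup\{v\in T\mid u(v)<0\}.\]
Applying $u$ to a relation shows that $(T_u,N_u)$ is again a state.

\begin{definition}[Depth]\label{def:depth}
A state $(T,N)$ has \emph{depth $0$} if $N$ is forcing. It has \emph{depth at most $k$} if it has depth $0$, or if $T\neq\emptyset$ and there is $w\in\gen T$ such that $(T_u,N_u)$ has depth at most $k-1$ for every non-zero character $u$ of $\gen T$ with $u(w)\ge0$. The depth of $F$ is that of $(D,\emptyset)$.
\end{definition}

The vector $w$ is the direction in which the infection will travel. The choice $w=0$ is allowed, and then all non-zero characters have to be examined.

We will show that a process of finite depth invades almost surely. A site that stays healthy for a long time is the centre of a large healthy structure, which we call an obstacle. In Subsection~\ref{sec:geometry} we prove that an obstacle with a hole of size $R$ contains, within distance $R^C$ of the hole, an obstacle of size $R^c$ for a state of smaller depth, unless it also has a hole of size $2R$ at a prescribed place. In Subsection~\ref{sec:proba} we use this alternative to bound the probability of obstacles, by induction on the depth.

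\subsection{Geometry of obstacles}
\label{sec:geometry}

\begin{definition}[Obstacle]
Put $a=(C_0+1)^2+1$. Given a state $(T,N)$, a site $x$ and $r\ge2$, a step is \emph{admissible} if it starts in $B(x,r)$ and either has its direction in $T$, or has its direction in $N$ and length at most $r^{-a}$. A \emph{$(T,N)$-obstacle} of centre $x$ and radius $r$ is a set of sites $K\ni x$ such that:
\begin{enumerate}
\item for every $y\in K\cap B(x,r)$ and every forcing set $P\subseteq T\cup N$, some admissible step with direction in $P$ leads from $y$ to a site of $K$;
\item every site of $K$ can be reached from $x$ by admissible steps within $K$.
\end{enumerate}
We write $O_{T,N}(x,r)$ for the event that some such obstacle is initially healthy.
\end{definition}

A set containing $x$ and satisfying the first condition contains an obstacle, namely its part reachable from $x$. The event $O_{T,N}(x,r)$ is downward-closed and depends only on $B(x,r^C)$.

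\begin{lemma}[First and last states]\label{lem:firstlast}
If $\tau_x>r^{C_0}$, then $O_{D,\emptyset}(x,r)$ occurs. If $(T,N)$ has depth $0$ and $r$ is large enough, then there is no $(T,N)$-obstacle of radius $r$.
\end{lemma}

\begin{proof}
Consider the process that only updates $B(x,r)$, and infects a site when all its neighbours in the directions of some forcing set are infected. It is dominated by $F$ and stops after at most $r^{C_0}$ rounds. If $\tau_x>r^{C_0}$, the sites that are healthy at the end include $x$ and satisfy the first condition above.

Now suppose that $N$ is forcing. In an obstacle we can then make $M$ consecutive steps from $x$, with directions in $N$ and lengths at most $r^{-a}$. For large $r$ they stay in $B(x,1)$, so some site is visited twice. This gives a relation that is forbidden in a state.
\end{proof}

For the rest of this subsection, fix a state $(T,N)$ with $T\ne\emptyset$, put $L=\gen T$, and fix $w\in L$. We call \emph{successors} the states $(T_u,N_u)$, where $u$ is a non-zero character of $L$ with $u(w)\ge0$. Constants may depend on $(T,N)$ and $w$, as only finitely many choices will be used.

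Let $L=L_1\oplus\dots\oplus L_s$ be the orthogonal decomposition such that $L_i\oplus\dots\oplus L_s$ is the $i$-th term of the lower central series. For $R\ge1$, let $\delta_R$ be the linear map that multiplies $L_i$ by $R^i$. Our holes will be left translates of
\[Q_R=\{z\in L\mid\|\delta_R^{-1}z\|\le1\}.\]
This set contains all vectors of $L$ of norm at most $R$, and its elements have norm at most $R^s$. Since $[L_i,L_j]\subseteq\bigoplus_{l\ge i+j}L_l$, the rescaled product
\[y*_Rz=\delta_R^{-1}\bigl((\delta_Ry)(\delta_Rz)\bigr)\]
is a polynomial whose degree and coefficients are bounded uniformly in $R\ge1$.

\begin{lemma}[Paths in a narrow cone]\label{lem:cone}
There are $n_0$ and $C$ with the following property. For all $R\ge1$ and $0<\epsilon\le1$, there is $g\in L$ such that every element of $gQ_{2R}$ is a product of $n_0$ elements of the form $t(w+\xi)$, with $0\le t\le CR/\epsilon$, $\xi\in L$ and $\|\xi\|\le\epsilon$.
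\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal basis of $L_1$. It generates $L$. Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on generators $X_0,\dots,X_m$. We use Krener's form of Chow's theorem \cite{Kre}: because the $X_i$ generate $\mathfrak f$, there are indices $i_1,\dots,i_{n_0}$ such that
\[\{(t_1X_{i_1})\cdots(t_{n_0}X_{i_{n_0}})\mid0<t_j<1\}\]
has non-empty interior. This set thus contains $g_0\Omega$ for some $g_0\in\mathfrak f$ and some Euclidean ball $\Omega$ centred at $0$.

Let $\psi:\mathfrak f\to L$ be the homomorphism with $\psi(X_0)=(CR/\epsilon)w$ and $\psi(X_i)=(CR/\epsilon)(w+\epsilon e_i)$, and put $g=\psi(g_0)$. It remains to see that $\psi(\Omega)\supseteq Q_{2R}$ when $C$ is large.

The set $\psi(\Omega)$ is convex and symmetric. As $\psi(X_i-X_0)=CRe_i$, it contains $c(CR)^jb$ for each bracket $b$ of length $j\le s$ in the $e_i$, with $c$ independent of $C$, $R$ and $\epsilon$. The brackets of length at least $i$ span a space containing $L_i$. So $\psi(\Omega)$ contains the ball of radius $c(CR)^i$ of $L_i$ for each $i$, and we conclude by convexity.
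\end{proof}

The next lemma is the heart of the proof. We slide a hole by right translations until it has passed through a given set. At some moment it must be moving transversally to that set, and this excludes contact at a point where all directions are tangent.

\begin{lemma}[Supporting half-space]\label{lem:support}
There is $0<\theta<1$ such that, for all large $R$ and with $\epsilon=R^{-\theta}$, some $g_R\in L$ with $\|g_R\|\le R^C$ has the following property. If a finite set $Y\subseteq L$ misses $Q_R$ and meets $g_RQ_{2R}$, then there are $y\in Y$ with $\|y\|\le R^C$ and a character $u$ of $L$ of norm $1$ such that $u(w)\ge-\epsilon$ and
\[u(z)\ge-\epsilon\qquad\text{for all }z\in y^{-1}Y\text{ with }\|z\|\le1/\epsilon.\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\theta$, which is chosen last. Let $g_R$ be given by Lemma~\ref{lem:cone}. Write a point of $Y\cap g_RQ_{2R}$ as in that lemma, and subdivide each factor. The point becomes a product $\sigma_1\cdots\sigma_\nu$ with $\nu\le CR/\epsilon$, where $\sigma_j=t_j(w+\xi_j)$, $0<t_j\le1$ and $\|\xi_j\|\le\epsilon$. Put $h_j=\sigma_1\cdots\sigma_j$. Each $h_j$, like $g_R$, is a product of at most $n_0$ elements of norm at most $CR/\epsilon$. Hence $\|g_R\|\le R^C$ and, computing with $*_R$,
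\[\|\delta_R^{-1}h_j\|\le\epsilon^{-C}.\]

Define
\[f_j(y)=\|\delta_R^{-1}(yh_j^{-1})\|^2,\qquad m_j=\min\bigl(1,\min_Yf_j\bigr).\]
Then $m_0=1$ and $m_\nu=0$, so $m_{j-1}\ge m_j+1/\nu$ for some $j$. Let $y$ minimise $f_j$ on $Y$. We have $f_j(y)=m_j<1$. It follows that $\|\delta_R^{-1}y\|\le\epsilon^{-C}$, and so $\|y\|\le R^C$.

The function
\[\Phi(\zeta)=f_j(y\,\delta_R\zeta)=\bigl\|(\delta_R^{-1}y)*_R\zeta*_R(\delta_R^{-1}h_j^{-1})\bigr\|^2\]
is thus a polynomial of bounded degree with coefficients at most $\epsilon^{-C}$. Let $z_1$ denote the component of $z\in L$ in $L_1$. Then $\lambda(z)=d\Phi_0(z_1)$ is a character. If $\|z\|\le1/\epsilon$, the vector $\delta_R^{-1}z$ has norm at most $1/(\epsilon R)$ and is within $1/(\epsilon R^2)$ of $z_1/R$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\bigl|f_j(yz)-f_j(y)-\lambda(z)/R\bigr|\le\epsilon^{-C}R^{-2}.
\end{equation}

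We apply this first to $z=\sigma_j$. Since $\sigma_jh_j^{-1}=h_{j-1}^{-1}$, we have
\[f_j(y\sigma_j)=f_{j-1}(y)\ge m_{j-1}\ge f_j(y)+1/\nu.\]
Therefore $\lambda(\sigma_j)\ge R/\nu-\epsilon^{-C}/R\ge c\epsilon$, if $\theta$ is small and $R$ is large. In particular $\|\lambda\|\ge c\epsilon$. The character $u=\lambda/\|\lambda\|$ satisfies $u(w+\xi_j)>0$, whence $u(w)\ge-\epsilon$.

Finally, if $yz\in Y$ and $\|z\|\le1/\epsilon$, then $f_j(yz)\ge f_j(y)$. By \eqref{eq:taylor} we get $u(z)\ge-\epsilon^{-C}/R$, which is at least $-\epsilon$ for small $\theta$.
\end{proof}

An obstacle does not lie exactly in the coset $xL$, because of its short negative steps. The error is negligible.

\begin{lemma}[Projection]\label{lem:projection}
Let $K$ be a $(T,N)$-obstacle of centre $x$ and large radius $r$. There is a map $\pi:K\to L$ with $\pi(x)=0$ such that every $y\in K$ has position $x\,\pi(y)\,e_y$ with $\|e_y\|\le r^{-2}$. For an admissible step from $y$ to $z$ within $K$, of direction $v$ and length $t$, the element $\pi(y)^{-1}\pi(z)$ is within $1/r$ of $tv$ if $v\in T$, and within $1/r$ of $0$ if $v\in N$.
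\end{lemma}

\begin{proof}
Join $x$ to $y$ by a self-avoiding path of admissible steps. It has at most $r^{C_0}$ steps, and expresses $x^{-1}y$ as a product of factors $t_iv_i$ of total norm at most $r^{C_0+1}$. Let $\pi(y)$ be this product without the factors with $v_i\in N$. Those have total norm at most $r^{C_0-a}$, so Lemma~\ref{lem:poly} and the choice of $a$ give $\|e_y\|\le r^{-2}$. The last assertion follows from the identity
\begin{equation}\label{eq:pi}
\pi(y)^{-1}\pi(z)=e_y\,(y^{-1}z)\,e_z^{-1},
\end{equation}
which holds for all $y,z\in K$.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
There are positive constants $c_1$, $C_1$ and $R_*$ with the following property. Let $K$ be a $(T,N)$-obstacle of centre $x$ and radius $r$, let $R_*\le R\le r^{c_1}$, and let $h\in L$ with $\|h\|\le r^{c_1}$. Suppose that $\pi(K)$ misses $hQ_R$ and meets $hg_RQ_{2R}$. Then $K$ contains an obstacle for some successor, of radius $R^{c_1}$ and with centre in $B(xh,R^{C_1})$.
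\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:support} to $h^{-1}\pi(K)$. For a suitable $C_1$, we obtain a site $y\in K\cap B(xh,R^{C_1})$ and a character $u$ of norm $1$, with $u(w)\ge-\epsilon$, such that
\begin{equation}\label{eq:support}
u(\pi(z))-u(\pi(y))\ge-\epsilon\quad\text{for all }z\in K\text{ with }\|\pi(y)^{-1}\pi(z)\|\le1/\epsilon.
\end{equation}
Put $\rho=R^{c_1}$. Below, $c_1$ is taken small and then $R_*$ large.

We first round $u$. The intervals $(\eta^2,\eta]$, for $\eta=\epsilon^{2^{-j}}$ and $1\le j\le|D|+2$, are disjoint. So one of them contains none of the numbers $|u(v)|$, $v\in T\cup\{w\}$. Fix the corresponding $\eta$, and note that $1/r\le\epsilon\le\eta^2$. Let
\[Z=\{v\in T\cup\{w\}\mid|u(v)|\le\eta^2\}.\]
There are finitely many possible sets $Z$, so by linear algebra some character $\hat u$ vanishes on $Z$ and satisfies $\|\hat u-u\|\le C\eta^2$. It is non-zero, and on the rest of $T\cup\{w\}$ it has the same sign as $u$. If $w\notin Z$, then $u(w)>\eta$ because $u(w)\ge-\epsilon$. In all cases $\hat u(w)\ge0$, and $(T',N')=(T_{\hat u},N_{\hat u})$ is a successor. We have
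\begin{equation}\label{eq:gap}
|u(v)|\le\eta^2\ \text{ for }v\in T',\qquad u(v)<-\eta\ \text{ for }v\in N'\setminus N.
\end{equation}

Call a step \emph{useful} if it joins two sites of $K$, is admissible for $K$, starts in $B(y,\rho)$ and has its direction in $T'\cup N'$. Let $K'$ be the set of sites reached from $y$ by useful steps. By Lemma~\ref{lem:poly} we have $B(y,\rho)\subseteq B(x,r)$. Hence, from each site of $K'\cap B(y,\rho)$ and for each forcing set $P\subseteq T'\cup N'$, there is a useful step with direction in $P$. So $K'$ is a $(T',N')$-obstacle of centre $y$ and radius $\rho$, provided that the useful steps from $K'$ with direction in $N'$ have length at most $\rho^{-a}$.

For directions in $N$ this holds because $\rho\le r$. Consider a useful step from $z\in K'$ to $z'$, of length $t$ and with direction in $N'\setminus N$. Precede it by a self-avoiding path of useful steps from $y$ to $z$. The whole path has at most $\rho^{C_0}$ steps, as they start at distinct sites of $B(y,\rho)$. By Lemma~\ref{lem:projection} and \eqref{eq:gap}, each step raises $u\circ\pi$ by at most $(M+1)\eta^2$, and the last one raises it by at most $\eta^2-t\eta$. Moreover \eqref{eq:pi} gives $\|\pi(y)^{-1}\pi(z')\|\le\rho^C\le1/\epsilon$, so \eqref{eq:support} applies to $z'$. Thus
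\[-\eta^2\le(M+1)\rho^{C_0}\eta^2-t\eta,\]
and $t\le(M+2)\rho^{C_0}\eta$. Since $\eta\le R^{-\theta2^{-|D|-2}}$, this is at most $\rho^{-a}$.
\end{proof}

\subsection{Probability of obstacles}
\label{sec:proba}

Define $\Theta_1(t)=t$ and $\Theta_{k+1}(t)=\exp(\Theta_k(t))$.

\begin{proposition}[Uniform decay]\label{prop:decay}
If $(T,N)$ has depth at most $k$, where $k\ge1$, there are $c,C>0$ such that
\[\mu_p(O_{T,N}(x,r))\le\exp(-r^c)\]
for every site $x$, every $0<p\le1/2$ and every $r\ge\Theta_k(p^{-C})$.
\end{proposition}

\begin{proof}
We use induction on $k$. States of depth $0$ are covered by Lemma~\ref{lem:firstlast}, so take $w$ as in Definition~\ref{def:depth}. The bound holds for all successors and all radii beyond some $r'$. Here $r'$ is a constant if $k=1$, by Lemma~\ref{lem:firstlast}, and $r'=\Theta_{k-1}(p^{-C})$ if $k\ge2$.

\medskip\noindent\emph{One trial.}
Put $R_0=\max(C,r'^{1/c_1})$ and $R_i=2^iR_0$. Define $\gamma_0=0$ and $\gamma_{i+1}=\gamma_i\,g_{R_i}$, so that $\|\gamma_i\|\le R_i^C$. For $h\in L$, let $E_i(h)$ be the event that there is an initially healthy obstacle for some successor, of radius $R_i^{c_1}$ and with centre in $B(xh\gamma_i,R_i^{C_1})$. There are at most $R_i^C$ choices of centre and successor. If the constant in $R_0$ is large enough, a union bound gives, for some $c_2>0$,
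\begin{equation}\label{eq:Ei}
\mu_p(E_i(h))\le\exp(-R_i^{c_2})\qquad\text{and}\qquad\sum_{i\ge0}\exp(-R_i^{c_2})\le\frac12.
\end{equation}
Choose $C_2$ such that $E_i(h)$ depends only on $B(xh,R_i^{C_2})$, and such that $\|ze\|\le R_0^{C_2}$ whenever $z\in Q_{R_0}$ and $\|e\|\le1$. Let $S(h)$ be the event that all sites of $B(xh,R_0^{C_2})$ are initially infected. Its probability is at least
\[\alpha=p^{R_0^{C_0C_2}}.\]

\medskip\noindent\emph{Many trials aimed at $x$.}
Let $c_3>0$ be small and $c_4>0$ much smaller. We assume that $r\ge\alpha^{-C}$ with $C$ large, so in particular $r^{c_4}\ge R_0$. Let $n$ and $\ell$ be the largest integers with $R_n\le r^{c_3}$ and $R_\ell\le r^{c_4}$. Pick a unit vector $\zeta$ in the centre of $L$, and for $1\le j\le J=\lfloor\sqrt{R_n}\rfloor$ put
\[b_j=j\sqrt{R_n}\,\zeta\in Q_{R_n},\qquad h_j=b_j^{-1}\gamma_n^{-1}.\]
Then $0\in h_j\gamma_nQ_{R_n}$. For $i\le n$, both $R_i$ and $\|h_j\gamma_i\|$ are at most $R_n^C\le r^{c_1}$, by the choice of $c_3$. As $\zeta$ is central, $h_j^{-1}h_{j'}=b_j-b_{j'}$, which has norm at least $\sqrt{R_n}$ when $j\ne j'$. By Lemma~\ref{lem:poly} and the choice of $c_4$, the balls $B(xh_j,R_\ell^{C_2})$ are therefore disjoint.

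\begin{claim}
If $O_{T,N}(x,r)$ and $S(h_j)$ both occur, then $E_i(h_j)$ occurs for some $i$.
\end{claim}

Indeed, let $K$ be a healthy obstacle. Its projection $\pi(K)$ misses $h_j\gamma_0Q_{R_0}$, because $S(h_j)$ occurs. It meets $h_j\gamma_nQ_{R_n}$, because $\pi(x)=0$. So for some $i<n$ it misses $h_j\gamma_iQ_{R_i}$ and meets $h_j\gamma_ig_{R_i}Q_{2R_i}$. Lemma~\ref{lem:descent} proves the claim.

\medskip\noindent\emph{Conclusion.}
The $J$ events $S(h_j)\setminus\bigcup_{i\le\ell}E_i(h_j)$ are independent. By Harris's inequality and \eqref{eq:Ei}, each has probability at least $\alpha/2$. By the claim, on $O_{T,N}(x,r)$ either they all fail, or some $E_i(h_j)$ with $i>\ell$ occurs. Hence
\[\mu_p(O_{T,N}(x,r))\le(1-\alpha/2)^J+J\sum_{i>\ell}\exp(-R_i^{c_2}).\]
We have $r^{c_3/3}\le J\le r$ and $R_{\ell+1}>r^{c_4}$. So the right-hand side is at most $\exp(-r^c)$ for $r\ge\alpha^{-C}$. Finally, the value of $r'$ gives $\alpha^{-C}\le\Theta_k(p^{-C'})$ for some constant $C'$.
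\end{proof}

\begin{theorem}[Invasion on straight graphs]\label{thm:main}
Let $F$ be a percolation process of depth at most $k$ on a straight graph, where $k\ge1$. Then
\[\mu_p(I)=1\qquad\text{for all }p>0.\]
Moreover, there are $c,C>0$ such that for every site $x$ and every $0<p\le1/2$,
\begin{equation}\label{eq:time}
\mu_p(\tau_x>n)\le\exp(-n^c)\qquad\text{for all }n\ge\Theta_k(p^{-C}).
\end{equation}
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:firstlast} and Proposition~\ref{prop:decay}, with $r=n^{1/C_0}$, to get \eqref{eq:time}. Each of the countably many sites is then infected almost surely. The case $p>1/2$ follows by monotonicity.
\end{proof}

We end this section with two ways to bound the depth. For a character $u$ of $G$, put $D^-(u)=\{v\in D\mid u(v)<0\}$, and call $u$ \emph{generic} if it vanishes nowhere on $D$. An \emph{open hemisphere} is a set of characters of the form $\{u\mid u(w)>0\}$, with $w\notin[G,G]$.

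\begin{corollary}[Half of the neighbours]\label{cor:half}
Suppose that every set $P\subseteq D$ with $P\cup(-P)=D$ is forcing. Then $F$ has depth at most $|D|/2$, and $p_c=0$.
\end{corollary}

\begin{proof}
Always take $w=0$. In every state obtained from $(D,\emptyset)$, the set $T$ is symmetric and $N\cup(-N)=D\setminus T$. A non-zero character of $\gen T$ cannot vanish on all of $T$, so each move removes at least two directions from $T$. When $T$ is empty, $N$ is forcing.
\end{proof}

\begin{corollary}[Hemisphere]\label{cor:hemisphere}
Suppose that for each $T\subseteq D$, every character of $\gen T$ extends to a character of $G$; this is automatic if $G=\RR^d$. If $D^-(u)$ is forcing for every generic $u$ in some open hemisphere, then $F$ has depth at most $\dim G/[G,G]$, and $p_c=0$.
\end{corollary}

\begin{proof}
Let $w$ define the hemisphere. For a character $u$ of $G$ with $u(w)\ge0$, consider the state $\sigma(u)=(D\cap\ker u,D^-(u))$. Put $L=\gen{D\cap\ker u}$, and let $j$ be the dimension of the image of $L$ in $G/[G,G]$. We show by induction on $j$ that $\sigma(u)$ has depth at most $j$. The case $u=0$ gives the corollary.

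If $j=0$, the extension property shows that $L$ has no non-zero character, so $L=0$ and $u$ is generic. A small perturbation moves $u$ into the open hemisphere without changing $D^-(u)$, which is therefore forcing.

Let $j>0$. If $w\in L+[G,G]$, choose $w'\in L$ congruent to $w$ modulo $[G,G]$. Otherwise put $w'=0$. Let $u'$ be a non-zero character of $L$ with $u'(w')\ge0$. It has an extension to $G$ with $u'(w)\ge0$. In the first case any extension will do, and in the second we can correct one by a character that vanishes on $L$ but not at $w$. The state obtained from $\sigma(u)$ using $u'$ is $\sigma(u+tu')$ for small $t>0$. Its value of $j$ is smaller, so the induction hypothesis applies.
\end{proof}

\section{Critical probabilities on tilings and groups}
\label{sec:applications}

We will use twice the following consequence of the separation theorem. If a cone of characters meets every open hemisphere, then $0$ is in its convex hull, so the cone contains $u_1,\dots,u_m$ with $\sum_iu_i=0$.

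\subsection{Multigrid tilings}

Fix a multigrid tiling $\tiling$ of $\RR^d$.

\begin{definition}[Cooperative process, stable direction]
A percolation process on $\tiling$ is \emph{cooperative} if:
\begin{enumerate}
\item the infection of a healthy tile is decided from the states of its $2d$ neighbours, by a rule that depends only on the patch of some fixed radius around the tile, up to translation;
\item a healthy tile with fewer than $d$ infected neighbours remains healthy.
\end{enumerate}
A non-zero linear form $u$ is an \emph{unstable direction} if the initial set $\{x\mid u(x)<0\}$ invades, and a \emph{stable direction} otherwise. We write $\stab$ for the set of stable directions.
\end{definition}

In the plane, the second condition only says that one infected neighbour is never enough. The next lemma shows that a single resistant tile is then sufficient to stop a generic half-space.

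\begin{lemma}[Generic directions]\label{lem:generic}
Let $F$ be cooperative and $u$ generic. Then $u$ is unstable if and only if $D^-(u)$ is forcing.

If $u$ is stable, there is $\rho$ such that, for every initial set $A$, every site $x$ with $\tau_x<\infty$ at distance more than $\rho$ from $A$ is within distance $\rho$ of a site $y$ with $\tau_y<\tau_x$ and $u(y)\ge u(x)+1$.
\end{lemma}

\begin{proof}
Suppose that $D^-(u)$ is forcing. A site that is never infected starts an infinite path of such sites, with directions in $D^-(u)$. Along it, $u$ decreases by at least a constant times the length travelled. The path is thus self-avoiding, hence unbounded, and $u$ tends to $-\infty$ on it. This is impossible if $\{u<0\}$ is infected, so $u$ is unstable.

Suppose now that $D^-(u)$ is not forcing. Each site has exactly $d$ neighbours in directions of $D^-(u)$, one on each line through it. So some site $o$ is not infected by these $d$ neighbours alone. Let $\cone$ be the closed cone spanned by the other $d$ directions at $o$. The form $u$ is positive on $\cone\setminus\{0\}$, and $o+\cone$ is bounded by the $d$ hyperplanes through $o$.

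We claim that no site of $o+\cone$ can be infected by its neighbours outside $o+\cone$ alone. This is true for $o$. Any other site $z$ of the cone lies on at most $d-1$ of the bounding hyperplanes. The interior of an edge crosses no hyperplane, so an edge from $z$ can only exit the cone through a bounding hyperplane that contains $z$. Exactly one line through $z$ is transverse to a given hyperplane through $z$. Hence $z$ has at most $d-1$ neighbours outside the cone, and the claim follows.

By repetitivity, the claim holds with the same $\cone$ for a relatively dense set of apexes $o$. Taking one with $u(o)>0$ shows that $u$ is stable.

For the last assertion, choose such an apex at bounded distance from $x$ with $x\in o+\cone$. This is possible because $\cone$ contains arbitrarily large balls. Let $Z$ be the set of sites $z\in o+\cone$ with $u(z)<u(x)+1$. These sites and their neighbours lie within a bounded distance $\rho$ of $x$. Let $z\in Z$ have minimal infection time, so that $0<\tau_z\le\tau_x$. By the claim, $z$ has a neighbour $y\in o+\cone$ with $\tau_y<\tau_z$. Then $y\notin Z$, which means that $u(y)\ge u(x)+1$.
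\end{proof}

\begin{lemma}[Fortresses]\label{lem:fortress}
Let $F$ be cooperative. If there is a fortress, then all directions are stable. The converse holds if $d=2$ and the rule depends only on the shape of the tile.
\end{lemma}

\begin{proof}
By repetitivity, a fortress has a copy in every half-space. This proves the first statement.

For the converse, suppose that there is no fortress. Let $H$ be the set of sites in a disc of large radius $R$. Starting from the complement of $H$, we can infect all the sites of $H$ one at a time. Orient each edge that meets $H$ towards the endpoint infected later. This orientation has no cycle, and the in-neighbours of each site of $H$ suffice to infect it. In particular, all in-degrees in $H$ are at least $2$. There are $2|H|+O(R)$ oriented edges, so all but $O(R)$ of these in-degrees equal $2$.

Call a site of $H$ \emph{regular} if it has exactly one incoming edge on each of its two lines. The cells of the multigrid are convex polygons of bounded diameter, and for a fixed generic height function each site is the top corner of one cell. So at least $|H|-O(R)$ cells have all their corners in $H$. At the last infected corner of such a cell, both edges of the cell are incoming. A site of in-degree $2$ plays this role for at most one cell, and only if it is regular. Any other site plays it for at most four cells. Hence all but $O(R)$ sites of $H$ are regular.

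For large $R$, we can therefore find a disc of any prescribed radius in which all sites are regular. Inside it, each line is oriented consistently. Choose one line of each family near its centre, the radius being large enough for these lines to cross pairwise inside the disc. Let $v_1,\dots,v_n$ be their oriented directions. No two are parallel. No three have $0$ in their convex hull, since the three lines would then bound an oriented triangle. By Carath\'eodory's theorem, $0$ is not in the convex hull of the $v_i$, so some linear form $u$ is positive on all of them.

At a crossing of two chosen lines, the in-neighbours are the neighbours in directions of $D^-(u)$. Every shape occurs among these crossings. So $D^-(u)$ is forcing, and $u$ is unstable by Lemma~\ref{lem:generic}.
\end{proof}

\begin{theorem}[Universality on multigrid tilings]\label{thm:multigrid}
Let $F$ be a cooperative process on a multigrid tiling of $\RR^d$.
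\begin{enumerate}
\item If some open hemisphere avoids the interior of $\stab$, then $p_c=0$, and \eqref{eq:time} holds with $k=d$.
\item If every open hemisphere meets the interior of $\stab$, then $p_c^0>0$.
\item If some direction is unstable, then $p_c^1<1$.
\item If all directions are stable, $d=2$, and the rule depends only on the shape of the tile, then $p_c=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Generic directions form a dense open set on which $D^-(u)$ is locally constant. By Lemma~\ref{lem:generic}, an open hemisphere thus meets the interior of $\stab$ if and only if it contains a generic stable direction.

The first item now follows from Corollary~\ref{cor:hemisphere} and Theorem~\ref{thm:main}.

In the second case, there are generic stable directions $u_1,\dots,u_m$ that sum to $0$. Take $\rho$ as in Lemma~\ref{lem:generic} for all of them. Then apply Lemma~\ref{lem:noninvasion}, with $\phi_i=u_i$, to the graph joining sites at distance at most $\rho$.

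In the third case there is no fortress, by Lemma~\ref{lem:fortress}. Every connected component of the set of sites that are never infected is then infinite. For $p$ close to $1$ there is almost surely no infinite path of initially healthy sites, since the degree is bounded.

In the fourth case there is a fortress, and hence infinitely many disjoint copies of it.
\end{proof}

\begin{corollary}[Schonmann's theorem on multigrid tilings]\label{cor:schonmann}
On a multigrid tiling of $\RR^d$, the $k$-neighbour rule has $p_c=0$ if $k\le d$, and $p_c=1$ if $k>d$.
\end{corollary}

\begin{proof}
If $k\le d$, then $D^-(u)$ is forcing for every generic $u$, and Corollary~\ref{cor:hemisphere} applies. If $k>d$, the corners of any cell of the multigrid form a fortress, because each of them has $d$ neighbours in that cell.
\end{proof}

\subsection{Nilpotent groups}

\begin{theorem}[$k$-neighbour percolation on nilpotent groups]\label{thm:cayley}
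Let $\Gamma$ be an infinite nilpotent group with a finite symmetric generating set $S$. Let $2m$ be the number of elements of $S$ of infinite order, and let $k\ge1$. The $k$-neighbour rule on the Cayley graph of $(\Gamma,S)$ has
\[p_c=\begin{cases}0&\text{if }k\le m,\\1&\text{if }k>m.\end{cases}\]
In the first case, \eqref{eq:time} holds with this value of $k$.
\end{theorem}

\begin{proof}
Let $k\le m$. Keep only the edges given by $k$ pairs $s^{\pm1}$ of generators of infinite order. This is a straight graph with $|D|\le2k$. If $P\cup(-P)=D$, then every site has at least $k$ neighbours in directions of $P$, so $P$ is forcing. Corollary~\ref{cor:half} and Theorem~\ref{thm:main} apply.

The case $k>m$ is a standard use of amenability. Let $\bar\Gamma$ be the quotient of $\Gamma$ by its torsion subgroup. The generators of infinite order define a $2m$-regular multigraph on $\bar\Gamma$ without loops. As $\bar\Gamma$ is amenable, some finite set $K$ spans more than $(m-1)|K|$ edges. Repeatedly delete from $K$ a vertex whose degree within the remaining set is at most $m-1$. This cannot remove all the edges, so it ends with a non-empty set in which all degrees are at least $m$. The preimage of this set in $\Gamma$ is finite, and each of its sites has at most $m$ neighbours outside it. It is a fortress, and so are its left translates.
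\end{proof}

Let $\mathsf a,\mathsf b$ be the standard generators of the Heisenberg group and $\mathsf c$ their commutator. The conjecture of \cite{BPP} consists of the cases $S=\{\mathsf a,\mathsf b\}^{\pm1}$ with $k=2$, and $S=\{\mathsf a,\mathsf b,\mathsf c\}^{\pm1}$ with $k=3$. The tower of $k-1$ exponentials in \eqref{eq:time} has the same height as the critical length of the $k$-neighbour rule on $\ZZ^k$ \cite{AL,CC,CM}.

We turn to general rules. Let $\Gamma\ne\{1\}$ be finitely generated, nilpotent and torsion-free. Let $\UU$ be a finite family of finite non-empty subsets of $\Gamma\setminus\{1\}$, and let $S_\UU$ be their union. The associated process is
\[F(A)=A\cup\{x\mid xU\subseteq A\text{ for some }U\in\UU\}.\]
A non-zero homomorphism $u:\Gamma\to\RR$ is a \emph{stable direction} if no $U\in\UU$ is contained in $\{u<0\}$.

\begin{theorem}[Universality on nilpotent groups]\label{thm:rules}
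Suppose that every homomorphism to $\RR$, defined on a subgroup generated by elements of $S_\UU$, extends to $\Gamma$. If some open hemisphere avoids the interior of the set of stable directions, then $p_c=0$. Otherwise $p_c^0>0$.
\end{theorem}

The hypothesis holds for every family on $\ZZ^d$. It also holds for every nearest-neighbour rule with respect to generators that are linearly independent in the abelianisation. Examples are the usual generators of free nilpotent groups, Heisenberg groups and groups of unitriangular integer matrices.

\begin{proof}
Consider the straight graph defined by $S_\UU\cup S_\UU^{-1}$. A character of $\gen T$ is determined by its values on $T$, so the hypothesis gives the extension property of Corollary~\ref{cor:hemisphere}. It also shows that generic directions are dense. Stability is locally constant among them, and $D^-(u)$ is forcing when $u$ is not stable. The first statement therefore follows from Corollary~\ref{cor:hemisphere}.

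In the other case there are generic stable directions $u_1,\dots,u_m$ that sum to $0$. Multiply them by a common factor so that $|u_i(s)|\ge1$ for all $s\in S_\UU$. Then each $U\in\UU$ contains, for each $i$, an element $s$ with $u_i(s)\ge1$. Lemma~\ref{lem:noninvasion} applies with $\phi_i=u_i$.
\end{proof}

\section{Open questions}
\label{sec:open}

Theorem~\ref{thm:multigrid} and Appendix~\ref{app:limits} leave open the nearest-neighbour rules for which a single infected neighbour is sometimes enough. The healthy cones of Lemma~\ref{lem:generic} need not exist for them.

\begin{question}[Non-cooperative rules]
On a Penrose tiling, does the evolution of half-planes determine whether a nearest-neighbour process has $p_c=0$?
\end{question}

On nilpotent groups, the depth takes into account characters of subgroups that stable directions do not see.

\begin{question}[Necessity of finite depth]
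Does every family $\UU$ on the Heisenberg group with $p_c=0$ have finite depth?
\end{question}

Finally, the tiling of Appendix~\ref{app:zeroone} is built to carry a single exceptional infinite structure. We do not know whether a multigrid can play the same role.

\begin{question}[$0$--$1$ law on multigrid tilings]
Is $\mu_p(I)\in\{0,1\}$ for every $p$ and every cooperative process on a multigrid tiling?
\end{question}

\appendix

\section{Rules that stable directions do not classify}
\label{app:limits}

The following two examples show that Theorems~\ref{thm:multigrid} and~\ref{thm:rules} need some restriction on the rule. In particular, \cite[Question 1]{ELT} has a negative answer if rules of arbitrary finite range are allowed.

Take any planar multigrid with at least three families, and orient all the lines of the first family in the same way. We define two processes $F$ and $F'$. In both, a tile of shape $\{1,2\}$ is infected by the next tile of the same shape on its line of the first family, and a tile of shape $\{1,3\}$ is infected by the previous tile of its shape on that line. Under $F'$, the other tiles never change. Under $F$, they are infected by any infected tile of shape $\{1,2\}$ within a fixed distance, chosen so that a tile of this shape is always in range.

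No half-plane invades under either process, since at least one of the two special shapes is never infected outside it. Under both, the infection stays within bounded distance of the half-plane exactly when its boundary is parallel to the first family. So $F$ and $F'$ have the same stable directions, whichever of these two properties is taken as the definition. Yet $F$ has $p_c=0$ and $F'$ has $p_c=1$.

On the Heisenberg group, the families $\{\{\mathsf a\}\}$ and $\{\{\mathsf a,\mathsf{ac}\}\}$ have the same stable directions, because homomorphisms to $\RR$ vanish at $\mathsf c$. The first has $p_c=0$. The second is oriented site percolation on the cosets of the subgroup generated by $\mathsf a$ and $\mathsf c$, which is isomorphic to $\ZZ^2$. So it has $p_c^0>0$.

\section{A uniformly repetitive rhombus tiling without $0$--$1$ law}
\label{app:zeroone}

It is conjectured in \cite[Conjecture 1]{ELT} that $\mu_p(I)\in\{0,1\}$ for every percolation process on a uniformly repetitive rhombus tiling. This fails even when the rule is read locally from the tiling.

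\begin{proposition}\label{prop:zeroone}
There are a uniformly repetitive rhombus tiling with three edge directions and a percolation process of finite range on it, whose rule at each tile depends only on a patch of fixed radius up to translation, such that $0<\mu_p(I)<1$ for all sufficiently small $p>0$.
\end{proposition}

\begin{proof}
We first build a labelling of $\ZZ^2$ by three letters: \emph{root}, \emph{road} and \emph{void}. Initially the origin is a root, the rest of the quadrant $\NN^2$ is road, and all other sites are void. Let $\ell_1=5$, and let $\ell_{k+1}\ge2^{k+5}\ell_k^2$ be an odd multiple of $\ell_k$. Let $B_k$ be the square of $\ell_k\times\ell_k$ sites centred at the origin. At stage $k=1,2,\dots$, overwrite each \emph{box} $z+B_k$, for $z\in\ell_{k+1}\ZZ^2\setminus\{0\}$, with a copy of the current labelling of $B_k$ whose outer ring is made void. Each site lies in finitely many boxes, so the labelling converges.

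A box of a stage later than $k$ is a union of squares $z+B_{k+1}$ with $z\in\ell_{k+1}\ZZ^2$. It therefore contains or avoids each box of stage $k$, and its outer ring avoids them all. By induction on the stages, the final pattern on $B_k$, without its outer ring, appears around every point of $\ell_{k+1}\ZZ^2$. The labelling is thus uniformly repetitive. Moreover, a site that lies in some box is void or surrounded by a void ring, namely the outer ring of the last box that contains it.

Next we encode the labelling in a tiling. Let $\vec a,\vec b,\vec c$ be unit vectors at angles $0$, $\pi/3$ and $2\pi/3$. Translates of the centrally symmetric hexagon with sides $\vec a,\vec b,2\vec c$ tile the plane, and we index them by $\ZZ^2$. This hexagon has three rhombus tilings. Each contains exactly one rhombus with sides $\vec a,\vec b$, and the positions of this rhombus differ by multiples of $\vec c$. Assign one of the three tilings to each letter. The resulting rhombus tiling is uniformly repetitive, and we identify its $(\vec a,\vec b)$-rhombi with $\ZZ^2$.

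The grid structure can be read locally, by following the two chains of rhombi through an $(\vec a,\vec b)$-rhombus to the next such rhombi. Their relative positions give the differences between neighbouring letters. All three letters occur with bounded gaps, so the letters themselves can be read locally.

Let $e_1,e_2$ be the standard basis of $\ZZ^2$. The process is as follows.
\begin{itemize}
\item A root or road site $z$ is infected when $z+e_1$ and $z+e_2$ both are.
\item A road site $z$ is also infected when $z-e_1$ and $z-e_2$ both are.
\item Void sites and all remaining tiles are infected as soon as some tile within a large fixed distance is.
\end{itemize}
For $p>0$, all tiles of the last kind are almost surely infected. What then survives is the largest set $H$ of initially healthy non-void sites such that every site of $H$ has an upper or right neighbour in $H$, and every road site of $H$ has a lower or left neighbour in $H$. Because of the void rings, $H$ avoids all boxes. So it lies in the quadrant, and if it is non-empty it contains the origin. Up to a null set, invasion thus fails exactly when an infinite up-right path from the origin avoids the set $X_0$ of sites that are in a box or initially infected. In particular $\mu_p(I)\ge p$.

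Suppose that there is no such path. Let $X$ be the set of sites from which no infinite up-right path avoids $X_0$. For $z\in X$, let $\tau(z)$ be the largest number of sites of an up-right path from $z$ avoiding $X_0$, which is finite by K\H{o}nig's lemma. Apply Lemma~\ref{lem:toom} with $\phi_1(z)=z_1-z_2=-\phi_2(z)$ and $y_i(z)=z+e_i$. We get a finite connected set $W\ni0$ with $|W\cap X_0|\ge|W|/4$.

If $W$ meets the box $z+B_k$, it has at least $\ell_{k+1}/4$ sites in $z+B_{k+1}$, and for fixed $k$ these squares are disjoint. The number of sites of $W$ that lie in boxes is therefore at most
\[\sum_{k\ge1}\frac{4|W|}{\ell_{k+1}}\,\ell_k^2\le\frac{|W|}8.\]
So at least $|W|/8$ sites of $W$ are initially infected. By \eqref{eq:peierls}, this has probability at most $1/3$ when $p$ is small. Hence $p\le\mu_p(I)\le1/3$.
\end{proof}

\begin{thebibliography}{BBMS22b}

\bibitem[AL88]{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

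\bibitem[BBMS22a]{BBMSa} P.~Balister, B.~Bollob\'as, R.~Morris and P.~Smith. The critical length for growing a droplet. arXiv:2203.13808, 2022.

\bibitem[BBMS22b]{BBMSb} P.~Balister, B.~Bollob\'as, R.~Morris and P.~Smith. Subcritical monotone cellular automata. arXiv:2203.01917, 2022.

\bibitem[BBPS16]{BBPS} P.~Balister, B.~Bollob\'as, M.~Przykucki and P.~Smith. Subcritical $\UU$-bootstrap percolation models have non-trivial phase transitions. \emph{Trans. Amer. Math. Soc.} 368 (2016), 7385--7411.

\bibitem[BPP06]{BPP} J.~Balogh, Y.~Peres and G.~Pete. Bootstrap percolation on infinite trees and non-amenable groups. \emph{Combin. Probab. Comput.} 15 (2006), 715--730.

\bibitem[BS88]{BS} P.~Berman and J.~Simon. Investigations of fault-tolerant networks of computers. In \emph{Proc. 20th ACM Symposium on Theory of Computing}, 1988, 66--77.

\bibitem[BSU15]{BSU} B.~Bollob\'as, P.~Smith and A.~Uzzell. Monotone cellular automata in a random environment. \emph{Combin. Probab. Comput.} 24 (2015), 687--722.

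\bibitem[Bon69]{Bony} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19 (1969), 277--304.

\bibitem[Bru81]{dB81} N.~G. de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane, I, II. \emph{Indag. Math.} 43 (1981), 39--66.

\bibitem[Bru86]{dB86} N.~G. de Bruijn. Dualization of multi-grids. \emph{J. Physique Colloques} 47 (1986), C3, 9--18.

\bibitem[CC99]{CC} R.~Cerf and E.~N.~M. Cirillo. Finite size scaling in three-dimensional bootstrap percolation. \emph{Ann. Probab.} 27 (1999), 1837--1850.

\bibitem[CM02]{CM} R.~Cerf and F.~Manzo. The threshold regime of finite volume bootstrap percolation. \emph{Stochastic Process. Appl.} 101 (2002), 69--82.

\bibitem[CLR79]{CLR} J.~Chalupa, P.~L. Leath and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C} 12 (1979), L31--L35.

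\bibitem[Ent87]{vE} A.~C.~D. van Enter. Proof of Straley's argument for bootstrap percolation. \emph{J. Stat. Phys.} 48 (1987), 943--945.

\bibitem[ELT24]{ELT} S.~Esnay, V.~Lutfalla and G.~Theyssier. Bootstrap percolation on rhombus tilings. arXiv:2409.02520, 2024.

\bibitem[G\'ac95]{Gacs} P.~G\'acs. A new version of Toom's proof. Technical report, Boston University, 1995.

\bibitem[Har60]{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem[HS22]{HS} I.~Hartarsky and R.~Szab\'o. Subcritical bootstrap percolation via Toom contours. \emph{Electron. Commun. Probab.} 27 (2022). arXiv:2203.16366.

\bibitem[Kre74]{Kre} A.~J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} 12 (1974), 43--52.

\bibitem[Rag72]{Rag} M.~S. Raghunathan. \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

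\bibitem[Sch92]{Sch} R.~H. Schonmann. On the behavior of some cellular automata related to bootstrap percolation. \emph{Ann. Probab.} 20 (1992), 174--193.

\bibitem[Too80]{Toom} A.~L. Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}
\end{document}
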